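\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[The principal symbol on compact manifolds]{A short $C^{\ast}$-algebraic construction of the principal symbol on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kordyukov, Sukochev and Zanin realised the principal symbol on a compact smooth manifold as a surjective $\ast$-homomorphism whose kernel is the ideal of compact operators. We give a short self-contained proof of their theorem. It uses no pseudodifferential calculus, even on $\R^d.$ Changes of coordinates are handled by one integration by parts argument and one comparison lemma for $\ast$-homomorphisms.
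\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the principal symbol of operators of order $0,$ viewed as a $\ast$-homomorphism of $C^{\ast}$-algebras. This point of view was developed on $\R^d$ in \cite{DAO1,DAO2} and carried over to compact manifolds by Kordyukov, Sukochev and Zanin \cite{KSZ}. The definitions in \cite{KSZ} are elementary, but the proof of the main theorem is long and passes through the pseudodifferential calculus on $\R^d.$ Our aim is to give a proof which is as elementary as the definitions.

We keep the notations of \cite{KSZ}. Thus $M_f$ is multiplication by $f,$ $D_k=\frac{\partial}{i\partial t_k},$ $\nabla=(D_1,\dots,D_d)$ and $-\Delta=\sum_kD_k^2.$

\begin{defi}\label{pi def}
Put $\mathcal{A}_1=\mathbb{C}+C_0(\R^d)$ and $\mathcal{A}_2=C(\Sp).$ We denote by $\Pi$ the $C^{\ast}$-algebra on $L_2(\R^d)$ generated by the operators
\[\pi_1(f)=M_f,\quad f\in\mathcal{A}_1,\qquad \pi_2(g)=g\Big(\frac{\nabla}{\sqrt{-\Delta}}\Big),\quad g\in\mathcal{A}_2.\]
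\end{defi}

The Euclidean principal symbol of \cite{DAO1} is the unique $\ast$-homomorphism
\[\sym:\Pi\to\mathcal{A}_1\otimes\mathcal{A}_2=C\big((\R^d\cup\{\infty\})\times\Sp\big)\]
which sends $\pi_1(f)$ to $f\otimes1$ and $\pi_2(g)$ to $1\otimes g.$ Its existence is reproved below.

Now let $X$ be a compact smooth $d$-dimensional manifold with an atlas $(\U_i,h_i)_{i\in\mathbb{I}}.$ Let $\nu$ be a continuous positive density on $X$ (see Subsection \ref{manifold subsection}). Given $T\in B(L_2(X,\nu))$ and $\phi\in C_c(\U_i),$ we transfer $M_{\phi}TM_{\phi}$ to $L_2(\R^d)$ by the formula
\[T_{i,\phi}\,\xi=\big(M_{\phi}TM_{\phi}(\xi\circ h_i)\big)\circ h_i^{-1},\quad \xi\in L_2(\R^d).\]
Here and below, functions given on an open subset are extended by zero.

\begin{defi}[{\cite[Definition 1.3]{KSZ}}]\label{pix def}
The set $\Pi_X$ consists of those $T\in B(L_2(X,\nu))$ for which
\begin{enumerate}
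\item $T_{i,\phi}\in\Pi$ whenever $i\in\mathbb{I}$ and $\phi\in C_c(\U_i);$
\item $[T,M_{\psi}]$ is compact whenever $\psi\in C(X).$
\end{enumerate}
\end{defi}

The following is the main result of \cite{KSZ} (Theorem 1.4 there). In the statement, $H_i$ is the chart of the cosphere bundle $S^{\ast}X$ induced by $h_i.$

\begin{thm}\label{main thm}
For every compact smooth manifold $X$ and every continuous positive density $\nu$ on it, $\Pi_X$ is a $C^{\ast}$-algebra. There is a surjective $\ast$-homomorphism $\sym_X:\Pi_X\to C(S^{\ast}X)$ with kernel $\K(L_2(X,\nu)),$ which satisfies
\begin{equation}\label{local formula}
\sym(T_{i,\phi})=\big(\phi^2\cdot\sym_X(T)\big)\circ H_i^{-1},\quad T\in\Pi_X,\quad i\in\mathbb{I},\quad \phi\in C_c(\U_i).
\end{equation}
\end{thm}

Formula \eqref{local formula} determines $\sym_X,$ so this is the same mapping as in \cite{KSZ}. In particular, it is the mapping which enters the version of Connes Trace Theorem derived there as a corollary. We do not revisit that derivation.

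The exact sequence expressed by Theorem \ref{main thm} goes back to Gohberg \cite{Gohberg}, Seeley \cite{Seeley}, Kohn and Nirenberg \cite{KN}, and Atiyah and Singer \cite{AS}. The hard point is independence of the coordinates. Classically, it comes from an analysis of singular kernels or from the change of variables formula of the symbolic calculus \cite[Theorem 18.1.17]{H3}. The recent short proof of the exact sequence for Lie groupoids in \cite{Naraghi} takes an invariant calculus as its input. Kasparov \cite{Kas24} builds operators of order $0$ from their symbols by means of exponential maps and an operator integral. In \cite{KSZ}, the Riesz transforms are conjugated by a diffeomorphism and the result is computed from the product formula for pseudodifferential operators and a theorem on complex powers. An extension theorem of Palais and an axiomatic globalisation theorem then complete the proof.

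We use none of these tools, and we never compute a conjugated operator. Each chart gives a $\ast$-homomorphism from symbols to the Calkin algebra. To prove that two such $\ast$-homomorphisms are \emph{equal}, it is enough to check that symbols supported near different points have \emph{orthogonal} images (Lemma \ref{comparison lemma}). This orthogonality amounts to the decay of an oscillatory integral without stationary points (Lemma \ref{phase lemma}). The same two lemmas give the compactness of the commutators $[\pi_1(f),\pi_2(g)].$ The local $\ast$-homomorphisms then add up to an embedding of $C(S^{\ast}X)$ into the Calkin algebra, and $\Pi_X$ is the preimage of its range.

Both lemmas have well-known ancestors. Lemma \ref{comparison lemma} is a variant of Kasparov's criterion for pseudolocality (see \cite[Section 3, Proposition 4]{Kas75}, \cite[Theorem 2.3]{Kas24} and \cite[Section 5.4]{HR}), which we apply on the cosphere bundle instead of the base. Lemma \ref{phase lemma} is the estimate behind H\"ormander's proof of the invariance of the wave front set \cite[Theorems 7.7.1 and 8.2.4]{H1}. Describing an extension by a homomorphism into the Calkin algebra is due to Busby \cite{Busby}. Our contribution is the observation that these ideas together replace the calculus.

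The paper is arranged as follows. Section \ref{prelim section} fixes notations and lists the textbook facts we need. The two lemmas are proved in Section \ref{lemmas section}. Section \ref{euclid section} constructs the symbol on $\R^d,$ and Section \ref{invariance section} establishes its equivariance under diffeomorphisms. Theorem \ref{main thm} is proved in Section \ref{manifold section}.

\section{Preliminaries and notations}\label{prelim section}

\subsection{Operator algebras}

For any Hilbert space $H,$ we write $q$ for the quotient map from $B(H)$ onto the Calkin algebra $\mathcal{Q}(H)=B(H)/\K(H).$ If $V$ and $V'$ are bounded operators, possibly between different Hilbert spaces, then $Vq(T)V'$ means $q(VTV').$ This depends only on $q(T).$

\begin{fact}\label{textbook fact}
\begin{enumerate}
\item\label{fa} A $\ast$-homomorphism of $C^{\ast}$-algebras has closed range.
\item\label{fb} Let $Y_1,Y_2$ be compact Hausdorff spaces. If unital $\ast$-homomorphisms $\alpha_l:C(Y_l)\to\mathcal{B},$ $l=1,2,$ into a $C^{\ast}$-algebra have commuting ranges, then $f\otimes g\mapsto\alpha_1(f)\alpha_2(g)$ extends to a $\ast$-homomorphism on $C(Y_1\times Y_2).$
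\item\label{fc} If $Y$ is compact Hausdorff, then every closed ideal in $C(Y)$ is of the form $C_0(O)$ with $O\subset Y$ open.
\item\label{fd} The commutant of $\pi_1(\mathcal{A}_1)$ and its bicommutant both equal $\{M_f:f\in L_{\infty}(\R^d)\}.$
\item\label{fe} An irreducible $C^{\ast}$-subalgebra of $B(H)$ which contains a non-zero compact operator contains $\K(H)$ \cite[Corollary 4.1.10]{Dixmier}.
\end{enumerate}
\end{fact}

The unitary Fourier transform on $L_2(\R^d)$ is denoted by $\mathcal{F}.$ Thus, $\mathcal{F}\pi_2(g)\mathcal{F}^{-1}$ is multiplication by $u\mapsto g(u/|u|).$

\subsection{Diffeomorphisms}

\begin{nota}\label{diffeo nota}
Let $\Phi:\Omega\to\Omega'$ be a diffeomorphism between open subsets of $\R^d,$ with Jacobian matrix $J_{\Phi}.$
\begin{enumerate}
\item The operator $U_{\Phi}$ on $L_2(\R^d)$ is given by $U_{\Phi}\xi=|\det J_{\Phi}|^{\frac12}\cdot(\xi\circ\Phi)$ on $\Omega$ and by $U_{\Phi}\xi=0$ off $\Omega.$
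\item For an invertible matrix $A$ and $s\in\Sp,$ we put $O_As=As/|As|.$
\item The homeomorphism $\Theta_{\Phi}:\Omega'\times\Sp\to\Omega\times\Sp$ is given by
\[\Theta_{\Phi}(\Phi(t),s)=(t,O_{J_{\Phi}^{\ast}(t)}s),\quad t\in\Omega,\quad s\in\Sp.\]
\end{enumerate}
\end{nota}

By change of variables,
\begin{equation}\label{u properties}
U_{\Phi}U_{\Phi}^{\ast}=M_{\chi_{\Omega}},\quad U_{\Phi}^{\ast}U_{\Phi}=M_{\chi_{\Omega'}},\quad U_{\Phi}M_{f\circ\Phi^{-1}}=M_fU_{\Phi},\quad f\in C_c(\Omega).
\end{equation}

\subsection{Cosphere bundle and densities}\label{manifold subsection}

Put $\Omega_i=h_i(\U_i),$ and let
\[\Phi_{i,j}=h_j\circ h_i^{-1}:h_i(\U_i\cap\U_j)\to h_j(\U_i\cap\U_j)\]
be the transition maps. The cosphere bundle $S^{\ast}X$ is the compact space of rays in $T^{\ast}X.$ Its part over an open set $\U$ is denoted by $S^{\ast}\U,$ and functions on $X$ are regarded as functions on $S^{\ast}X.$ The chart $h_i$ induces a homeomorphism $H_i:S^{\ast}\U_i\to\Omega_i\times\Sp.$ The transformation rule for covectors reads
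\begin{equation}\label{covector rule}
H_i\circ H_j^{-1}=\Theta_{\Phi_{i,j}}.
\end{equation}

A Borel measure $\nu$ on $X$ is a continuous positive density if each measure $\nu\circ h_i^{-1}$ has the form $a_i(t)dt$ with $a_i$ continuous and strictly positive on $\Omega_i.$ Define
\[V_i:L_2(X,\nu)\to L_2(\R^d),\quad V_i\xi=a_i^{\frac12}\cdot(\xi\circ h_i^{-1}).\]
Then $V_i^{\ast}\eta=(a_i^{-\frac12}\eta)\circ h_i.$ Since $a_i=(a_j\circ\Phi_{i,j})\cdot|\det J_{\Phi_{i,j}}|$ on $h_i(\U_i\cap\U_j),$ we have
\begin{equation}\label{v properties}
V_i^{\ast}V_i=M_{\chi_{\U_i}},\quad V_iV_i^{\ast}=M_{\chi_{\Omega_i}},\quad V_iV_j^{\ast}=U_{\Phi_{i,j}}.
\end{equation}
Note that the densities, which need not be smooth, cancel in the last formula.

\section{Two lemmas on disjoint supports}\label{lemmas section}

\subsection{Comparison of $\ast$-homomorphisms}

\begin{lem}\label{comparison lemma}
Let $Y$ be a locally compact Hausdorff space and let $\alpha,\beta$ be $\ast$-homomorphisms from $C_0(Y)$ to a unital $C^{\ast}$-algebra. Suppose that
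\begin{enumerate}
\item\label{ca} for each compact $K\subset Y,$ there is $e\in C_c(Y)$ with $e=1$ on $K$ and $\alpha(e)=\beta(e);$
\item\label{cb} for any distinct $y,z\in Y,$ there are $f,g\in C_0(Y)$ with $f(y)\neq0,$ $g(z)\neq0$ and $\alpha(f)\beta(g)=0.$
\end{enumerate}
Then $\alpha=\beta.$
\end{lem}
\begin{proof}
\textbf{Step 1:} We show that $\alpha(f)\beta(g)=0$ if $f,g\in C_c(Y)$ have disjoint supports.

Fix $y\in\supp f.$ By \eqref{cb} and compactness, there are finitely many pairs $f_k,g_k$ such that $f_k(y)\neq0,$ $\alpha(f_k)\beta(g_k)=0,$ and the $g_k$ have no common zero on $\supp g.$ Then $g$ lies in the ideal generated by the $g_k,$ because
\[g=\sum_kg_k\cdot\frac{\bar{g}_kg}{\sum_l|g_l|^2}.\]
Hence $f_y=\prod_kf_k$ satisfies $f_y(y)\neq0$ and $\alpha(f_y)\beta(g)=0.$ In the same way, $f$ lies in the ideal generated by finitely many of the $f_y.$ So $\alpha(f)\beta(g)=0.$

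\textbf{Step 2:} Let $0\leq f\in C_c(Y)$ and $\varepsilon>0.$ Cut $f$ into finitely many layers:
\[f=\varepsilon\sum_{k\geq0}\theta_k,\quad \theta_k=\min\{1,(\varepsilon^{-1}f-k)_+\}.\]
Take $e$ as in \eqref{ca} for $K=\supp f.$ The function $\theta_{k+2}$ is supported in $\{f\geq(k+2)\varepsilon\},$ while $e-\theta_k$ is supported in $\{f\leq(k+1)\varepsilon\}.$ By Step 1,
\[\alpha(\theta_{k+2})=\alpha(\theta_{k+2})\alpha(e)=\alpha(\theta_{k+2})\beta(e)=\alpha(\theta_{k+2})\beta(\theta_k).\]
This equality and its adjoint give
\[\alpha(\theta_{k+2})=\beta(\theta_k)\alpha(\theta_{k+2})\beta(\theta_k)\leq\beta(\theta_k)^2\leq\beta(\theta_k).\]
Summing over $k$ and using $\alpha(\theta_0+\theta_1)\leq2,$ we get $\alpha(f)\leq\beta(f)+2\varepsilon.$ Hence $\alpha(f)\leq\beta(f).$ The assumptions are symmetric in $\alpha$ and $\beta$ (take adjoints in \eqref{cb}), so $\alpha(f)=\beta(f).$ Such $f$ span a dense subspace of $C_0(Y).$
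\end{proof}

\subsection{Non-stationary phase}

\begin{lem}\label{phase lemma}
Let $\Phi:\Omega\to\Omega'$ be a diffeomorphism, $f\in C_c^{\infty}(\Omega)$ and $g_1,g_2\in C(\Sp).$ If
\begin{equation}\label{separation}
O_{J_{\Phi}^{\ast}(t)}s\notin\supp g_1\quad\mbox{for all }t\in\supp f,\ s\in\supp g_2,
\end{equation}
then $\pi_2(g_1)M_fU_{\Phi}\pi_2(g_2)$ is compact.
\end{lem}
\begin{proof}
Put $c=f\cdot|\det J_{\Phi}|^{\frac12}\in C_c^{\infty}(\Omega).$ By Fourier inversion and Fubini's theorem, $\mathcal{F}M_fU_{\Phi}\mathcal{F}^{-1}$ acts on $L_1\cap L_2$ as the integral operator with the bounded kernel
\[k(u,v)=(2\pi)^{-d}\int_{\Omega}c(t)e^{i\psi_{u,v}(t)}dt,\quad \psi_{u,v}(t)=\langle\Phi(t),v\rangle-\langle t,u\rangle.\]
Let $\Gamma_l=\{\lambda s:\lambda\geq0,\ s\in\supp g_l\},$ $l=1,2.$ We show that $k\in L_2(\Gamma_1\times\Gamma_2),$ so that our operator is Hilbert--Schmidt.

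Let $\Sigma$ be the compact set of unit vectors $(u,v)$ in $\Gamma_1\times\Gamma_2\subset\R^{2d}.$ For $(u,v)\in\Sigma,$ the vector
\[\grad\psi_{u,v}(t)=J_{\Phi}^{\ast}(t)v-u\]
does not vanish on $\supp f.$ This is clear if $v=0,$ and follows from \eqref{separation} and the invertibility of $J_{\Phi}^{\ast}(t)$ if $v\neq0.$ Therefore the coefficients of the operator
\[L=|\grad\psi_{u,v}|^{-2}\langle\grad\psi_{u,v},\grad\rangle,\]
and each of their derivatives in $t,$ are bounded on the compact set $\supp f\times\Sigma.$ Since $Le^{i\lambda\psi_{u,v}}=i\lambda e^{i\lambda\psi_{u,v}},$ integrating by parts $d+1$ times gives
\[|k(\lambda u,\lambda v)|\leq C\lambda^{-d-1},\quad (u,v)\in\Sigma,\quad\lambda>0.\]
As $k$ is bounded and $2(d+1)>2d,$ it is square integrable on $\Gamma_1\times\Gamma_2.$
\end{proof}

\section{Principal symbol on $\R^d$}\label{euclid section}

The results of this section are known (see \cite{Cordes,DAO1,DAO2} and \cite[Lemma 5.2]{KSZ}). We prove them to keep the paper self-contained. The proof of Lemma \ref{compacts lemma} follows the plan of \cite{KSZ}, and that of Lemma \ref{rho lemma} uses the classical oscillating test functions.

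\begin{lem}\label{commutator lemma}
The commutator $[\pi_1(f),\pi_2(g)]$ is compact for all $f\in\mathcal{A}_1$ and $g\in\mathcal{A}_2.$
\end{lem}
\begin{proof}
By linearity and density, we may take $f\in C_c^{\infty}(\R^d)$ real. For $\lambda\in\R,$ let $E=M_{e^{i\lambda f}}$ and consider the unital $\ast$-homomorphisms
\[\alpha(g)=q(\pi_2(g)),\quad \beta(g)=E\alpha(g)E^{\ast},\quad g\in C(\Sp).\]
If $g_1$ and $g_2$ have disjoint supports, then
\[\pi_2(g_1)E\pi_2(g_2)=\pi_2(g_1)M_{e^{i\lambda f}-1}\pi_2(g_2)\]
is compact by Lemma \ref{phase lemma} with $\Phi=\mathrm{id}.$ So $\alpha(g_1)\beta(g_2)=0,$ and Lemma \ref{comparison lemma} (with $e=1$) gives $\alpha=\beta.$ That is, $[M_{e^{i\lambda f}},\pi_2(g)]$ is compact for every $\lambda.$ Now differentiate in norm at $\lambda=0.$
\end{proof}

\begin{lem}\label{compacts lemma}
We have $\K(L_2(\R^d))\subset\Pi.$
\end{lem}
\begin{proof}
The von Neumann algebra $\Pi''$ contains $\chi_{(0,\infty)}(D_k),$ which is the strong limit of $\pi_2(g_n)$ for $g_n(s)=\min\{1,n(s_k)_+\}.$ By Fact \ref{textbook fact}\,\eqref{fd}, it also contains the unitaries $M_{e^{i\lambda t_k}}.$ Conjugating by them, we see that it contains $\chi_{(\lambda,\infty)}(D_k)$ for all $\lambda\in\R$ and all $k,$ and hence all translations. So an element of $\Pi'$ is a multiplication operator commuting with translations, that is, a scalar.

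Thus $\Pi$ is irreducible and, in particular, not commutative. Hence one of the compact operators in Lemma \ref{commutator lemma} is non-zero, and Fact \ref{textbook fact}\,\eqref{fe} applies.
\end{proof}

\begin{lem}\label{rho lemma}
There is a $\ast$-isomorphism $\rho:\mathcal{A}_1\otimes\mathcal{A}_2\to q(\Pi)$ such that
\[\rho(f\otimes g)=q(\pi_1(f)\pi_2(g)),\quad f\in\mathcal{A}_1,\quad g\in\mathcal{A}_2.\]
\end{lem}
\begin{proof}
By Lemma \ref{commutator lemma} and Fact \ref{textbook fact}\,\eqref{fa},\,\eqref{fb}, the formula defines a $\ast$-homomorphism onto $q(\Pi).$ Suppose that its kernel is non-zero. By Fact \ref{textbook fact}\,\eqref{fc}, the kernel contains $f\otimes g$ for some non-zero $f\in C_c(\R^d)$ and $g\in C(\Sp).$ Then $\pi_1(f)\pi_2(g)$ is compact.

Choose $s\in\Sp$ with $g(s)\neq0$ and $\xi\in L_2(\R^d)$ with $f\xi\neq0.$ The functions $\xi_n(t)=e^{in\langle t,s\rangle}\xi(t)$ tend to $0$ weakly. By dominated convergence,
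\[\|\pi_2(g)\xi_n-g(s)\xi_n\|^2=\int_{\R^d}\Big|g\Big(\frac{u+ns}{|u+ns|}\Big)-g(s)\Big|^2|(\mathcal{F}\xi)(u)|^2du\to0.\]
Hence $\|\pi_1(f)\pi_2(g)\xi_n\|\to|g(s)|\,\|f\xi\|\neq0,$ which contradicts compactness.
\end{proof}

It follows that $\sym=\rho^{-1}\circ q$ on $\Pi.$ By Lemma \ref{compacts lemma}, for $T\in B(L_2(\R^d))$ and $F\in\mathcal{A}_1\otimes\mathcal{A}_2$ we have
\begin{equation}\label{criterion}
T\in\Pi\mbox{ and }\sym(T)=F\quad\Longleftrightarrow\quad q(T)=\rho(F).
\end{equation}
For open $\Omega\subset\R^d,$ we also have
\begin{equation}\label{corner}
M_{\chi_{\Omega}}\rho(F)=\rho(F)=\rho(F)M_{\chi_{\Omega}},\quad F\in C_0(\Omega\times\Sp).
\end{equation}
Indeed, by density we may assume that $F=(f\otimes1)F$ with $f\in C_c(\Omega),$ and then $\rho(F)=M_f\rho(F)=\rho(F)M_f.$

\section{Invariance of principal symbol under diffeomorphisms}\label{invariance section}

In view of \eqref{criterion}, the next theorem contains Theorems 3.5 and 3.11 of \cite{KSZ}.

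\begin{thm}\label{invariance thm}
For every diffeomorphism $\Phi:\Omega\to\Omega'$ between open subsets of $\R^d,$
\[U_{\Phi}^{\ast}\,\rho(F)\,U_{\Phi}=\rho(F\circ\Theta_{\Phi}),\quad F\in C_0(\Omega\times\Sp).\]
\end{thm}
\begin{proof}
Let $Y=\Omega\times\Sp$ and set
\[\alpha(F)=\rho(F),\quad \beta(F)=U_{\Phi}\,\rho(F\circ\Theta_{\Phi})\,U_{\Phi}^{\ast},\quad F\in C_0(Y).\]
By \eqref{u properties} and \eqref{corner}, $\beta$ is a $\ast$-homomorphism, and it suffices to prove that $\alpha=\beta.$ We check the assumptions of Lemma \ref{comparison lemma}.

By \eqref{u properties}, $\alpha(f\otimes1)=\beta(f\otimes1)=q(M_f)$ for $f\in C_c(\Omega).$ This gives assumption \eqref{ca}. Taking two such functions with disjoint supports, we also get assumption \eqref{cb} for points lying over different points of $\Omega.$

It remains to consider $y=(t_0,s_1)$ and $z=(t_0,O_{J_{\Phi}^{\ast}(t_0)}s_2)$ with $O_{J_{\Phi}^{\ast}(t_0)}s_2\neq s_1.$ Choose $f\in C_c^{\infty}(\Omega)$ and $g_1,g_2\in C(\Sp)$ which do not vanish at $t_0,$ $s_1$ and $s_2,$ respectively. By continuity, \eqref{separation} holds if their supports are small enough. Define $F_1,F_2\in C_c(Y)$ by
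\[F_1=f\otimes g_1,\quad F_2\circ\Theta_{\Phi}=(f\circ\Phi^{-1})\otimes g_2.\]
Then $F_1(y)\neq0$ and $F_2(z)=f(t_0)g_2(s_2)\neq0.$ By Lemma \ref{commutator lemma}, \eqref{u properties} and Lemma \ref{phase lemma},
\[\alpha(F_1)\beta(F_2)=q\big(\pi_2(g_1)M_{f^2}U_{\Phi}\pi_2(g_2)\big)U_{\Phi}^{\ast}=0.\qedhere\]
\end{proof}

The following example is not needed for Theorem \ref{main thm}. Question 1.2 in \cite{KSZ}, due to Higson, asks whether $\Pi$ is invariant, and $\sym$ equivariant, under all diffeomorphisms of $\R^d.$ By Theorem \ref{invariance thm}, this is so for the ideal $\sym^{-1}(C_0(\R^d\times\Sp)).$ It fails for the whole of $\Pi.$

\begin{ex}
Let $d\geq2,$ $\Phi(t)=(t_1+\sin t_2,t_2,\dots,t_d)$ and $g(s)=s_2.$ Then $S=U_{\Phi}^{\ast}\pi_2(g)U_{\Phi}\notin\Pi.$ Otherwise, Theorem \ref{invariance thm} applied to $f\otimes g,$ $f\in C_c(\R^d),$ would give $\sym(S)=(1\otimes g)\circ\Theta_{\Phi}$ on $\R^d\times\Sp.$ At $s=(1,0,\dots,0)$ this function equals $\cos t_2/\sqrt{1+\cos^2t_2},$ which has no limit as $|t|\to\infty.$
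\end{ex}

\section{Principal symbol on compact manifolds}\label{manifold section}

\subsection{Embedding of $C(S^{\ast}X)$ into the Calkin algebra}

For $i\in\mathbb{I},$ set
\[\rho_i(F)=V_i^{\ast}\,\rho(F\circ H_i^{-1})\,V_i\in\mathcal{Q}(L_2(X,\nu)),\quad F\in C_c(S^{\ast}\U_i).\]
By \eqref{v properties} and \eqref{corner}, $\rho_i$ is a $\ast$-homomorphism and
\begin{equation}\label{rhoi properties}
V_i\,\rho_i(F)\,V_i^{\ast}=\rho(F\circ H_i^{-1}),\qquad \rho_i(\phi)=q(M_{\phi}),\quad\phi\in C_c(\U_i).
\end{equation}
In particular, $\rho_i$ is injective. We also fix real functions $\phi_n\in C_c(\U_{i_n}),$ $1\leq n\leq N,$ with $\sum_n\phi_n^2=1.$

\begin{lem}\label{gluing lemma}
There is an injective $\ast$-homomorphism $\rho_X:C(S^{\ast}X)\to\mathcal{Q}(L_2(X,\nu))$ which extends every $\rho_i$ and satisfies $\rho_X(\psi)=q(M_{\psi})$ for $\psi\in C(X).$
\end{lem}
\begin{proof}
First, $\rho_i(F)=\rho_j(F)$ for $F\in C_c(S^{\ast}(\U_i\cap\U_j)).$ Indeed, \eqref{covector rule}, Theorem \ref{invariance thm} and \eqref{v properties} give
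\[\rho_j(F)=V_j^{\ast}\,U_{\Phi_{i,j}}^{\ast}\,\rho(F\circ H_i^{-1})\,U_{\Phi_{i,j}}V_j=M_{\chi_{\U_j}}\rho_i(F)M_{\chi_{\U_j}}=\rho_i(F).\]
The last equality holds because $\rho_i(F)=M_{\phi}\rho_i(F)M_{\phi}$ for a suitable $\phi\in C_c(\U_i\cap\U_j).$

Now set
\[\rho_X(F)=\sum_{n=1}^N\rho_{i_n}(\phi_n^2F),\quad F\in C(S^{\ast}X).\]
This mapping is linear and preserves adjoints. It extends every $\rho_i$ by the first paragraph, and $\rho_X(\psi)=q(M_{\psi})$ by \eqref{rhoi properties}.

By linearity, it is enough to check multiplicativity for $F\in C_c(S^{\ast}\U_i)$ and $G\in C_c(S^{\ast}\U_j).$ Choose $\phi\in C_c(\U_i)$ and $\psi\in C_c(\U_j)$ with $\phi F=F$ and $\psi G=G.$ Both $\phi\psi$ and $\phi G$ are compactly supported over $\U_i\cap\U_j,$ so
\[\rho_i(F)\rho_j(G)=\rho_i(F)q(M_{\phi\psi})\rho_j(G)=\rho_i(F)\rho_j(\phi G)=\rho_i(F)\rho_i(\phi G)=\rho_i(FG).\]

Finally, if $\rho_X(F)=0,$ then $\rho_{i_n}(\phi_n^2F)=\rho_X(\phi_n^2)\rho_X(F)=0.$ Hence $\phi_n^2F=0$ for every $n,$ and $F=0.$
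\end{proof}

\subsection{Proof of Theorem \ref{main thm}}

We first express the local condition in Definition \ref{pix def} in terms of $\rho_i.$

\begin{lem}\label{transfer lemma}
Let $T\in B(L_2(X,\nu))$ and $\phi\in C_c(\U_i).$ If $T_{i,\phi}\in\Pi,$ then $\sym(T_{i,\phi})\in C_c(\Omega_i\times\Sp).$ Moreover, for $F\in C_c(S^{\ast}\U_i),$
\[T_{i,\phi}\in\Pi\mbox{ and }\sym(T_{i,\phi})=F\circ H_i^{-1}\quad\Longleftrightarrow\quad q(M_{\phi}TM_{\phi})=\rho_i(F).\]
\end{lem}
\begin{proof}
Let $A=V_iM_{\phi}TM_{\phi}V_i^{\ast}.$ Take $\theta\in C_c(\Omega_i)$ equal to $1$ on $h_i(\supp\phi),$ and put $b_{\pm}=\theta a_i^{\pm\frac12}\in C_c(\Omega_i).$ Then
\[A=M_{b_+}T_{i,\phi}M_{b_-},\quad T_{i,\phi}=M_{b_-}AM_{b_+}.\]
So $A\in\Pi$ if and only if $T_{i,\phi}\in\Pi.$ In that case,
\[\sym(A)=(\theta^2\otimes1)\cdot\sym(T_{i,\phi})=\sym(M_{\theta^2}T_{i,\phi})=\sym(T_{i,\phi}),\]
which proves the first assertion. By \eqref{criterion}, the left hand side of the equivalence now says that $q(A)=\rho(F\circ H_i^{-1}).$ This is equivalent to the right hand side, by \eqref{rhoi properties} and the equality $V_i^{\ast}AV_i=M_{\phi}TM_{\phi}.$
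\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We claim that
\begin{equation}\label{preimage}
\Pi_X=q^{-1}\big(\rho_X(C(S^{\ast}X))\big).
\end{equation}

Suppose that $q(T)=\rho_X(F).$ Then $q(T)$ commutes with $q(M_{\psi})=\rho_X(\psi)$ for every $\psi\in C(X).$ For $\phi\in C_c(\U_i),$ we have $q(M_{\phi}TM_{\phi})=\rho_X(\phi^2F)=\rho_i(\phi^2F).$ By Lemma \ref{transfer lemma}, $T_{i,\phi}\in\Pi$ and
\begin{equation}\label{local symbol}
\sym(T_{i,\phi})=(\phi^2F)\circ H_i^{-1}.
\end{equation}
Hence $T\in\Pi_X.$

Conversely, let $T\in\Pi_X.$ By Lemma \ref{transfer lemma}, $q(M_{\phi_n}TM_{\phi_n})=\rho_X(F_n)$ for some $F_n\in C_c(S^{\ast}\U_{i_n}).$ The commutators $[T,M_{\phi_n}]$ are compact, so
\[q(T)=\sum_{n=1}^Nq(M_{\phi_n}TM_{\phi_n})=\rho_X\Big(\sum_{n=1}^NF_n\Big).\]
This proves \eqref{preimage}.

The range of $\rho_X$ is a $C^{\ast}$-algebra by Fact \ref{textbook fact}\,\eqref{fa}. So \eqref{preimage} shows that $\Pi_X$ is a $C^{\ast}$-algebra containing $\K(L_2(X,\nu)).$ Since $\rho_X$ is injective,
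\[\sym_X=\rho_X^{-1}\circ q:\Pi_X\to C(S^{\ast}X)\]
is a surjective $\ast$-homomorphism with kernel $\K(L_2(X,\nu)).$ Formula \eqref{local formula} is \eqref{local symbol}.
\end{proof}

\end{document}
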